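\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\Fun}{\mathrm{Fun}(\mathbb U)_q}
\newcommand{\D}{D(\mathbb U)_q}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bK}{\mathbf K}

\title{\bf QUANTUM MATRIX BALL: THE INVARIANT INTEGRAL VIA A SUM OF SQUARES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The quantum matrix ball is one of the $q$-analogues of bounded symmetric
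domains introduced in \cite{SV}. Shklyarov, Sinel'shchikov and Vaksman showed
that a weighted trace gives a positive invariant integral on its algebra of
finite functions \cite[Theorem 9.2]{SSV1}. This work contains a short proof of
their theorem in full generality (theorem \ref{main}).

The difficulty is to show that the Fock form is positive definite. In
\cite{SSV1,SSV2} this is done by embedding the polynomial algebra into a
localization of $\C[SL_N]_q$, building a representation of the latter from $mn$
representations of $\C[SL_2]_q$, and proving an irreducibility statement. Here
the form is written directly as a sum of squares. In degree $k$ its Gram
operator is a positive multiple of $\sum_{w\in S_k}A_wB_w$, where $A$ acts on
the lower indices of the matrix entries and $B$ on the upper ones. On the
orthogonal complement of the defining relations, $B_w$ coincides with $A_w^*$.
Positivity follows at once (proposition \ref{key}).

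Throughout, the ground field is $\C$, $0<q<1$, $m,n\ge1$ and $N=m+n$. Scalar
products are linear in the first argument. The proof relies on two outside
facts, both recalled in section 3: the braid relation for the standard
R-matrix, and the basic properties of reduced words in $S_k$. Only definitions
are taken from \cite{SSV1}. Related work is discussed in section 6.

\section{The covariant algebra of finite functions}

This section fixes the setting of \cite{SSV1}. The unital $*$-algebra $\Fun$ has
generators $f_0$ and $z_a^\alpha$, $1\le a\le n$, $1\le\alpha\le m$, subject to
\begin{align}
&z_a^\alpha z_b^\beta=q\,z_b^\beta z_a^\alpha,
 &&a=b,\ \alpha<\beta\quad\text{or}\quad a<b,\ \alpha=\beta,\label{z1}\\
&z_a^\alpha z_b^\beta=z_b^\beta z_a^\alpha, &&a>b,\ \alpha<\beta,\label{z2}\\
&z_a^\alpha z_b^\beta-z_b^\beta z_a^\alpha=(q-q^{-1})z_a^\beta z_b^\alpha,
 &&a<b,\ \alpha<\beta,\label{z3}
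\end{align}
\begin{gather}
(z_b^\beta)^*z_a^\alpha=\sum_{a',b',\alpha',\beta'}
 r_{ba}^{b'a'}r_{\beta\alpha}^{\beta'\alpha'}\,
 z_{a'}^{\alpha'}(z_{b'}^{\beta'})^*+(1-q^2)\delta_{ab}\delta_{\alpha\beta},
 \label{z4}\\
f_0=f_0^2=f_0^*,\qquad (z_a^\alpha)^*f_0=f_0z_a^\alpha=0.\label{z5}
\end{gather}
Here\footnote{The matrix $r$ is $q$ times the matrix $\widehat R$ of
\cite[section 4]{SSV1}. This absorbs the factor $q^2$ written there in front of
the sum.}
$$
r_{ba}^{b'a'}=\begin{cases}
1,& a\ne b,\ a'=a,\ b'=b,\\
q,& a=b=a'=b',\\
q-q^{-1},& a=b<a'=b',\\
0,&\text{otherwise.}\end{cases}
$$
The algebra $\D$ of \emph{finite functions} is the two-sided ideal generated by
$f_0$.

The Hopf algebra $U_q\mathfrak{sl}_N$ has generators $E_j,F_j,K_j^{\pm1}$,
$1\le j<N$. With $(a_{ij})$ the Cartan matrix of type $A_{N-1}$, the $K_j$
commute with each other,
$$
K_iE_j=q^{a_{ij}}E_jK_i,\qquad K_iF_j=q^{-a_{ij}}F_jK_i,\qquad
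[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}},
$$
and the $E_j$, as well as the $F_j$, satisfy the $q$-Serre relations. Further,
\begin{gather*}
\Delta E_j=E_j\otimes1+K_j\otimes E_j,\qquad
\Delta F_j=F_j\otimes K_j^{-1}+1\otimes F_j,\qquad \Delta K_j=K_j\otimes K_j,\\
S(E_j)=-K_j^{-1}E_j,\quad S(F_j)=-F_jK_j,\quad S(K_j)=K_j^{-1},\quad
\varepsilon(E_j)=\varepsilon(F_j)=0,\quad\varepsilon(K_j)=1.
\end{gather*}
The real form $U_q\mathfrak{su}_{nm}$ is given by $K_j^*=K_j$,
$E_j^*=\pm K_jF_j$, $F_j^*=\pm E_jK_j^{-1}$, with the minus sign for $j=n$ only.

The action on functions is covariant. This means that $\xi1=\varepsilon(\xi)1$
and
\begin{equation}\label{cov}
\xi(fg)=\sum(\xi'f)(\xi''g),\qquad(\xi f)^*=S(\xi)^*f^*,
\end{equation}
where $\Delta\xi=\sum\xi'\otimes\xi''$. On the generators it is given by
\begin{gather}
K_jz_a^\alpha=q^{\delta_{j,a}-\delta_{j,a-1}+\delta_{j,N-\alpha}
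 -\delta_{j,N+1-\alpha}}\,z_a^\alpha,\label{a1}\\
\left.\begin{aligned}
E_jz_a^\alpha&=q^{-1/2}(\delta_{j,a-1}z_{a-1}^\alpha
 +\delta_{j,N+1-\alpha}z_a^{\alpha-1})\\
F_jz_a^\alpha&=q^{1/2}(\delta_{j,a}z_{a+1}^\alpha
 +\delta_{j,N-\alpha}z_a^{\alpha+1})
\end{aligned}\ \right\}\quad j\ne n,\label{a2}\\
E_nz_a^\alpha=\begin{cases}-q^{-1/2}z_a^mz_n^\alpha,&a\ne n,\ \alpha\ne m,\\
 -q^{1/2}z_n^mz_a^\alpha,&\text{otherwise,}\end{cases}\qquad
F_nz_a^\alpha=q^{1/2}\delta_{an}\delta_{\alpha m},\label{a3}\\
K_jf_0=f_0,\qquad E_jf_0=\delta_{jn}\kappa\,z_n^mf_0,\qquad
F_jf_0=\delta_{jn}\kappa q^2f_0(z_n^m)^*,\label{a4}
\end{gather}
with $\kappa=-q^{1/2}/(1-q^2)$. That these rules make $\D$ a covariant
$*$-algebra is presupposed by the statement of the theorem. For completeness it
is checked in the Appendix. Sections 3 and 4 make no use of the action.

\section{The quantum symmetrizer}

Define an operator $R$ on $\C^n\otimes\C^n$, and likewise on $\C^m\otimes\C^m$,
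by $R(e_a\otimes e_{b'})=\sum_{b,a'}r_{ba}^{b'a'}e_b\otimes e_{a'}$. Explicitly,
$$
R(e_a\otimes e_b)=\begin{cases}
q\,e_a\otimes e_a,&a=b,\\
e_b\otimes e_a+(q-q^{-1})\,e_a\otimes e_b,&a<b,\\
e_b\otimes e_a,&a>b.\end{cases}
$$
It is a direct sum of blocks $(q)$ and
$\left(\begin{smallmatrix}q-q^{-1}&1\\1&0\end{smallmatrix}\right)$. Hence
\begin{equation}\label{hecke}
R^*=R,\qquad R^2=(q-q^{-1})R+1.
\end{equation}
This is the standard R-matrix of type $A$, and it satisfies the braid relation
$R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23}$ \cite{J}.

Let $W=\C^n\otimes\C^m$, with orthonormal basis $e_a^\alpha=e_a\otimes e_\alpha$.
Let $\cT=\bigoplus_{k\ge0}W^{\otimes k}$ be its tensor algebra, with the usual
scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. On
$W^{\otimes k}$, let $A_i$ be $R$ applied to the lower indices of the factors
$i$ and $i+1$, and let $B_i$ be $R$ applied to their upper indices. Every $A_i$
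commutes with every $B_j$. Put
$$
T_i=A_iB_i,\qquad
J_k=\sum_{i=1}^{k-1}\operatorname{Im}(A_i-B_i)\subset W^{\otimes k},\qquad
J=\bigoplus_kJ_k.
$$

\begin{lemma}\label{rel}
$J$ is the two-sided ideal of $\cT$ generated by the relations
\eqref{z1}--\eqref{z3}, written with $e_a^\alpha$ in place of $z_a^\alpha$.
\end{lemma}

\begin{proof}
The ideal $J$ is generated by the vectors
$(A_1-B_1)(e_a^\alpha\otimes e_b^\beta)$. Such a vector is zero if $a=b$ and
$\alpha=\beta$. If exactly one of these equalities holds, it is a non-zero
multiple of a relation \eqref{z1}. If neither holds, it equals
$$
e_b^\alpha\otimes e_a^\beta-e_a^\beta\otimes e_b^\alpha
+(q-q^{-1})\bigl([a<b]-[\alpha<\beta]\bigr)\,e_a^\alpha\otimes e_b^\beta,
$$
where a bracket is $1$ or $0$ according as the inequality is true or false. Up
to sign, this is \eqref{z2} when the two brackets agree, and \eqref{z3} modulo
\eqref{z2} when they differ. Every relation arises in this way.
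\end{proof}

Let $\sigma_i=(i,i+1)\in S_k$, and let $l(w)$ be the length of $w\in S_k$. We
use the following facts \cite[chapters 1, 2]{GP}. Any two reduced words for $w$
are connected by braid moves. One has $l(w\sigma_i)=l(w)\pm1$. Every $w$ is
uniquely of the form $w'\sigma_1\sigma_2\cdots\sigma_j$, with $0\le j<k$ and
$w'$ in the subgroup generated by $\sigma_2,\dots,\sigma_{k-1}$, and then
$l(w)=l(w')+j$.

For a reduced word $w=\sigma_{i_1}\cdots\sigma_{i_l}$, the operators
$$
A_w=A_{i_1}\cdots A_{i_l},\qquad B_w=B_{i_1}\cdots B_{i_l},\qquad
T_w=T_{i_1}\cdots T_{i_l}=A_wB_w
$$
therefore depend only on $w$. Set
$$
P_k=\sum_{w\in S_k}T_w,\qquad P_0=P_1=1.
$$

\begin{proposition}\label{key}
The operator $P_k$ is self-adjoint and vanishes on $J_k$. For every
$x\in W^{\otimes k}$ orthogonal to $J_k$,
\begin{equation}\label{sos}
\langle P_kx,x\rangle=\sum_{w\in S_k}\|B_wx\|^2\ge\|x\|^2.
\end{equation}
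\end{proposition}

\begin{proof}
Self-adjointness follows from $T_w^*=T_{w^{-1}}$. Pairing $w$ with $w\sigma_i$
gives
$$
P_k=\Bigl(\sum_{l(w\sigma_i)>l(w)}T_w\Bigr)(1+A_iB_i).
$$
By \eqref{hecke},
$$
(1+A_iB_i)(A_i-B_i)=(A_i^2-1)B_i-A_i(B_i^2-1)=0.
$$
Hence $P_kJ_k=0$.

Now let $x\perp J_k$. Since $A_i-B_i$ is self-adjoint, $B_ix=A_ix$ for all $i$.
In $B_wx$, replace the rightmost $B$ by the corresponding $A$, move this $A$ to
the left of the remaining $B$'s, and repeat:
$$
B_{i_1}\cdots B_{i_l}x=A_{i_l}B_{i_1}\cdots B_{i_{l-1}}x=\dots
=A_{i_l}\cdots A_{i_1}x.
$$
Thus $B_wx=A_w^*x$, and
$\langle T_wx,x\rangle=\langle B_wx,A_w^*x\rangle=\|B_wx\|^2$. Sum over $w$. The
identity permutation contributes $\|x\|^2$.
\end{proof}

Define a Hermitian form $(\cdot,\cdot)$ on $\cT$ by declaring different degrees
orthogonal and setting
$$
(x,y)=(1-q^2)^k\langle P_kx,y\rangle,\qquad x,y\in W^{\otimes k}.
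$$
The decomposition $W^{\otimes k}=J_k\oplus J_k^\perp$ yields

\begin{corollary}\label{pos}
The radical of $(\cdot,\cdot)$ is $J$, and the induced form on $\cT/J$ is
positive definite.
\end{corollary}

\section{The Fock representation}

Denote pairs $(a,\alpha)$ by single letters $s,t,\dots$, and write
$T_1(e_s\otimes e_{t'})=\sum_{t,s'}T_{st'}^{ts'}\,e_t\otimes e_{s'}$. By the
definition of $R$, relation \eqref{z4} reads
\begin{equation}\label{wick}
z_t^*z_s=\sum_{s',t'}T_{st'}^{ts'}\,z_{s'}z_{t'}^*+(1-q^2)\delta_{st}.
\end{equation}
Let $L_k=1+T_1+T_1T_2+\dots+T_1T_2\cdots T_{k-1}$. Define operators $c_s$ and
$d_t$ on $\cT$ by $c_sx=e_s\otimes x$, $d_t1=0$, and
$$
(1-q^2)L_kx=\sum_te_t\otimes d_tx,\qquad x\in W^{\otimes k},\ k\ge1.
$$

\begin{lemma}\label{cd}
One has $(x,c_ty)=(d_tx,y)$ for all $x,y\in\cT$, and
$$
d_tc_s=\sum_{s',t'}T_{st'}^{ts'}\,c_{s'}d_{t'}+(1-q^2)\delta_{st}.
$$
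\end{lemma}

\begin{proof}
The decomposition $w=w'\sigma_1\cdots\sigma_j$ gives
$P_k=(1\otimes P_{k-1})L_k$. So for $x\in W^{\otimes k}$ and
$y\in W^{\otimes(k-1)}$,
$$
(x,c_ty)=(1-q^2)^k\langle(1\otimes P_{k-1})L_kx,e_t\otimes y\rangle
=(1-q^2)^{k-1}\langle P_{k-1}d_tx,y\rangle=(d_tx,y).
$$
The second identity is clear in degree $0$. For $k\ge1$ one has
$L_{k+1}=1+T_1(1\otimes L_k)$, and therefore
$$
\sum_te_t\otimes d_tc_sx=(1-q^2)\,e_s\otimes x
+\sum_{t'}T_1(e_s\otimes e_{t'}\otimes d_{t'}x).
$$
Compare the coefficients of $e_t$ in the first tensor factor.
\end{proof}

Let $\cH_k\subset\D$ be the span of the elements $z_{s_1}\cdots z_{s_k}f_0$, and
let $\cH=\sum_{k\ge0}\cH_k$. By \eqref{z5}, $f_0\cH=\C f_0$. By \eqref{wick}, a
factor $z_t^*$ can be moved to the right until it disappears or meets $f_0$, so
$z_t^*\cH\subset\cH$. Hence $\cH$ is the left ideal $\Fun f_0$. Let $\Theta$ be
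the representation of $\Fun$ in $\cH$ by left multiplication.

\begin{proposition}\label{fock}
The element $f_0$ is non-zero, and the formula
\begin{equation}\label{sp}
v^*u=(u,v)f_0,\qquad u,v\in\cH,
\end{equation}
defines a positive definite scalar product on $\cH$. The subspaces $\cH_k$ are
mutually orthogonal, and $\Theta$ is a $*$-representation.
\end{proposition}

\begin{proof}
The operators $c_s$ and $d_s$ are mutually adjoint, so they preserve the radical
$J$ and act on the pre-Hilbert space $\cT/J$. Let $p$ be the orthogonal
projection of this space onto $\C\cdot1$. The assignment
$$
z_s\mapsto c_s,\qquad z_s^*\mapsto d_s,\qquad f_0\mapsto p
$$
respects \eqref{z1}--\eqref{z3} by lemma \ref{rel}, \eqref{z4} by lemma
\ref{cd}, and \eqref{z5} for reasons of degree. It respects the adjoint
relations because $d_s=c_s^*$. So it defines a $*$-representation $\pi$ of
$\Fun$.

By lemma \ref{rel}, the rule
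$e_{s_1}\otimes\dots\otimes e_{s_k}\mapsto z_{s_1}\cdots z_{s_k}f_0$ defines a
surjection $\cT/J\to\cH$. The map $u\mapsto\pi(u)1$ is a left inverse to it. So
both maps are bijective, and the second one intertwines $\Theta$ with $\pi$. Use
it to transfer the scalar product to $\cH$; in particular, $(f_0,f_0)=1$.

It remains to check \eqref{sp}. The element $v^*u$ lies in $f_0\cH=\C f_0$, and
its coefficient is $(v^*u,f_0)=(u,vf_0)=(u,v)$.
\end{proof}

\begin{corollary}\label{units}
Let $\{u_i\}$ be an orthonormal basis of the vector space $\cH$. Then the
elements $u_iu_j^*$ form a basis of $\D$, and
$\Theta(u_iu_j^*)u_l=\delta_{jl}u_i$.
\end{corollary}

\begin{proof}
These elements span $\D$, since $ff_0g=(ff_0)(g^*f_0)^*$. The formula follows
from \eqref{sp}, and it implies their linear independence.
\end{proof}

\section{An invariant integral}

By \eqref{cov}--\eqref{a4}, the space $\cH$ is stable under all $K_j^{\pm1}$ and
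$E_j$. Write $\Gamma(\xi)$ for the restriction to $\cH$ of an element $\xi$ of
the subalgebra they generate. Put
$$
G=\prod_{j=1}^{N-1}K_j^{-j(N-j)}.
$$
This is the element denoted by $e^{h\check\rho}$ in \cite{SSV1}, where
$K_j=e^{-hH_j/2}$ and $\check\rho=\frac12\sum_jj(N-j)H_j$. Since
$\sum_jj(N-j)a_{ji}=2$ for every $i$,
\begin{equation}\label{GE}
GE_iG^{-1}=q^{-2}E_i=K_i^{-1}E_iK_i.
\end{equation}

\begin{theorem}\label{main}
The formula
$$
\nu(f)=\int_{\mathbb U_q}f\,d\nu=\tr\bigl(\Theta(f)\Gamma(G)\bigr)
$$
gives a well defined linear functional on $\D$. It is invariant:
$\nu(\xi f)=\varepsilon(\xi)\nu(f)$ for all $\xi\in U_q\mathfrak{sl}_N$ and
$f\in\D$. It is positive: $\nu(f)>0$ whenever $f\ne0$ and $\Theta(f)\ge0$, in
particular whenever $f$ is a non-zero sum of elements $g^*g$.
\end{theorem}

\begin{proof}
Each monomial $z_{s_1}\cdots z_{s_k}f_0$ is an eigenvector of $G$ with a
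positive eigenvalue. If $u,v\in\cH$ satisfy $Gu=\lambda u$ and $Gv=\mu v$, then
\eqref{cov} gives $G(v^*u)=\lambda\mu^{-1}v^*u$. Since $Gf_0=f_0$, it follows
from \eqref{sp} that $(u,v)=0$ unless $\lambda=\mu$. Each $\cH_k$ is finite
dimensional, so $\cH$ has an orthonormal basis $\{u_i\}$ with
$Gu_i=\lambda_iu_i$, $\lambda_i>0$.

By corollary \ref{units}, any $f\in\D$ is a finite sum $\sum f_{ij}u_iu_j^*$,
and $(f_{ij})$ is the matrix of $\Theta(f)$. So $\Theta(f)$ has finite rank, the
trace exists, and
$$
\nu(f)=\sum_i\lambda_if_{ii}.
$$
A non-zero positive semidefinite matrix has non-negative diagonal entries, not
all zero. This proves positivity. The same formula shows that
$\nu(f^*)=\overline{\nu(f)}$.

It suffices to check invariance on the generators. Applying \eqref{cov} to a
product $fv$ with $v\in\cH$ gives
$$
\Theta(K_jf)=\Gamma(K_j)\Theta(f)\Gamma(K_j^{-1}),\qquad
\Theta(E_jf)=\Gamma(E_j)\Theta(f)-\Theta(K_jf)\Gamma(E_j).
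$$
The trace of a product with a finite rank factor is cyclic. Hence
$\nu(K_j^{\pm1}f)=\nu(f)$ and, by \eqref{GE},
$$
\nu(E_jf)=\tr\bigl(\Theta(f)\,\Gamma(GE_j-K_j^{-1}E_jGK_j)\bigr)=0.
$$
Finally, $S(F_j)^*=\mp q^2E_j$, so that
$\overline{\nu(F_jf)}=\nu((F_jf)^*)=\mp q^2\nu(E_j(f^*))=0$.
\end{proof}

\section{Concluding notes}

The formula for $\nu$ belongs to \cite{SSV1}. So does the invariance argument,
which is written out here on the generators. What has been replaced is the proof
of positivity, which in \cite{SSV1} rests on sections 5--8 and Appendix 2. The
isomorphism $\D\simeq D(X)_q$ obtained there along the way is neither needed nor
reproved here.

Vaksman later treated all quantum bounded symmetric domains \cite{V1,V2}. In
that treatment the non-degeneracy of the Fock form is drawn from the
multiplicative formula for the universal R-matrix \cite[section 1.4]{V2}, and
its positivity is a further step. The argument above is specific to matrices. It
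gives both properties at once, for each fixed $q$, without the universal
R-matrix, a Poincar\'e--Birkhoff--Witt basis, a dimension count, or a passage to
$q=1$.

Lemma \ref{cd} is the usual Fock construction for Wick relations
\cite{BS,JSW}. For a self-adjoint braided $T$ with $\|T\|\le1$, Bo\.zejko and
Speicher \cite{BS} proved that $\sum_wT_w\ge0$, and J{\o}rgensen, Proskurin and
Samo\u\i lenko \cite{JPS} found its kernel. These results cover the case
$\min(m,n)=1$. For $m,n\ge2$ the operator $T_1$ has the eigenvalue $q^{-2}>1$,
and they do not apply.

The closest antecedent of proposition \ref{key} is the work of Ph\`ung H\^o Hai
\cite{H}. Up to normalization, $P_k$ is his operator $\Psi^k$, the image of the
Casimir element of the Hecke algebra. He computes its eigenvalues from the
irreducible representations of that algebra, and uses it to realize quantum
matrices inside the tensor algebra. The identity $P_kJ_k=0$ is the familiar
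Casimir property. The contribution of the present work is to recognize $P_k$ as
the Gram operator of the quantum matrix ball and to apply the identity
\eqref{sos}, which needs no representation theory.

\section*{Appendix. Existence of the action on finite functions}

We check that \eqref{cov}--\eqref{a4} are consistent on $\D$. This concerns the
definitions only. The action is realized by twisted commutators, as K\"ursten
and Wagner did for $m=1$ \cite{KW}. Elements of $\Fun$ are identified with their
images under $\Theta$, which is injective on $\D$ by corollary \ref{units}.

Formulae \eqref{a1} and \eqref{a2} define on $W$ a $*$-representation of the
Hopf subalgebra generated by all $K_j^{\pm1}$ and by $E_j,F_j$, $j\ne n$. It is
the product of the vector representations of $U_q\mathfrak{su}_n$ and
$U_q\mathfrak{su}_m$, extended by the diagonal operator $K_n$. Its tensor powers
commute with all $A_i$ and $B_i$, because $R$ commutes with the action on the
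tensor square of the vector representation \cite{J} and preserves the multiset
of indices. So they descend to a $*$-representation in $\cT/J\simeq\cH$. Denote
its operators by $\bK_j,\bE_j,\bF_j$, and put
$$
\zeta=z_n^m,\qquad\bE_n=\kappa\zeta,\qquad\bF_n=-\kappa\bK_n^{-1}\zeta^*.
$$
Then $\bE_j^*=\pm\bK_j\bF_j$ for all $j$, with the signs of section 2. For an
operator $X$ on $\cH$ that has an adjoint, define
\begin{equation}\tag{A.1}\label{ad}
K_jX=\bK_jX\bK_j^{-1},\qquad E_jX=\bE_jX-(K_jX)\bE_j,\qquad
F_jX=(\bF_jX-X\bF_j)\bK_j.
\end{equation}
Expanding the products shows that these maps obey \eqref{cov}.

\medskip\noindent{\sc Values on the generators.}
Formulae \eqref{a1}, \eqref{a2}, and \eqref{a4} for $K_j$ and for $E_j,F_j$,
$j\ne n$, hold by construction. For $j=n$, \eqref{ad} becomes
$$
E_nX=\kappa\bigl(\zeta X-(K_nX)\zeta\bigr),\qquad
F_nX=-\kappa q^2\bigl(\zeta^*(K_n^{-1}X)-X\zeta^*\bigr).
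$$
With $X=f_0$ this gives the rest of \eqref{a4}. With $X=z_a^\alpha$ it gives
\eqref{a3}, in view of \eqref{z1}, \eqref{z3} and the following case of
\eqref{z4}:
$$
\zeta^*z_a^\alpha=(K_nz_a^\alpha)\zeta^*+(1-q^2)\delta_{an}\delta_{\alpha m}.
$$
It follows that the maps \eqref{ad} preserve $\Theta(\Fun)$ and its ideal $\D$.

\medskip\noindent{\sc The relations.}
The commutation relations between $\bK_j$ and $\bE_n$ follow from \eqref{a1}.
For $j\ne n$ one has $F_j\zeta=0$, that is, $[\bF_j,\bE_n]=0$. For $|j-n|>1$ one
has $E_j\zeta=0$ and $K_j\zeta=\zeta$, that is, $[\bE_j,\bE_n]=0$. For
$|j-n|=1$, the operator $\eta=\bE_j\zeta-q^{-1}\zeta\bE_j$ is a multiple of
$z_{n-1}^m$ or $z_n^{m-1}$. By \eqref{a1}, \eqref{a2} and \eqref{z1},
$$
\bE_j\eta=q\,\eta\bE_j,\qquad\eta\zeta=q\,\zeta\eta.
$$
These are the two Serre relations between $\bE_j$ and $\bE_n$. Taking adjoints
gives the corresponding relations for $\bF_n$.

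So the bold operators satisfy all the relations of $U_q\mathfrak{sl}_N$ except
the one for $[E_n,F_n]$. The algebra defined without that relation is a Hopf
algebra under the same formulae, and \eqref{ad} is its adjoint action
$X\mapsto\sum\xi'XS(\xi'')$. Hence the maps \eqref{ad} satisfy all those
relations too. For the remaining one, compute
$$
\mathbf C=[\bE_n,\bF_n]=\kappa^2\bK_n^{-1}(\zeta^*\zeta-q^2\zeta\zeta^*)
=-\frac{\bK_n^{-1}}{q-q^{-1}}.
$$
The element $C=[E_n,F_n]$ satisfies $\Delta C=C\otimes K_n^{-1}+K_n\otimes C$
and $S(C)=-C$. Therefore
$$
[E_n,F_n]X=\mathbf CX\bK_n-\bK_nX\mathbf C=\frac{K_nX-K_n^{-1}X}{q-q^{-1}},
$$
as required.\hfill$\Box$

\end{document}
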